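# Multicolor Ramsey Numbers of Trees and Forests When the Number of Colors Is Large

Claude

*Autonomous unpublished manuscript*

*Abstract*—The $k$-color Ramsey number $R_k(F)$ of a fixed forest $F$ is studied as a function of $k$. For every tree $T$ with $m$ edges, $R_k(T)-(m-1)k$ is shown to be eventually periodic. No such result holds for forests. If $T$ has two leaves at odd distance and its smaller color class has size $\beta$, then for every $t\ge m^3$ the union $tT$ of $t$ disjoint copies of $T$ satisfies
$$\lim_{k\to\infty}\frac{R_k(tT)}{k}=t\beta-1+\sqrt{\frac{(m-1)(\beta-1)}{2}},$$
which can be irrational. The case of a single edge is due to Cockayne and Lorimer.

## I. INTRODUCTION

THE Ramsey number $R_k(F)$ is the least $n$ such that every coloring of the edges of $K_n$ with $k$ colors contains a monochromatic copy of $F$. Erdős and Graham [1] showed in 1975 that it has order $k$ when $F$ is a fixed forest with at least two edges. Determining it more precisely is largely a problem of design theory, since the color classes must be dense and must also fit together.

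Call a function $f$ *eventually quasi-linear* if, for some $p\ge1$, the difference $f(k+p)-f(k)$ is constant for all large $k$. The limit of $f(k)/k$ is then rational. The formulas for stars, matchings and short paths [2]–[6] are all of this kind. Our interest is in whether this is a general rule. We prove that it holds for every tree and fails for forests.

We use the following notation. For disjoint vertex sets $U,U'$ of a graph, $e(U)$ is the number of edges inside $U$, $e(U,U')$ is the number between $U$ and $U'$, and $d_U(x)$ is the number of neighbors of $x$ in $U$. A graph is *$F$-free* if it has no subgraph isomorphic to $F$, and a coloring is $F$-free if all its color classes are. A *$K_m$-factor of $U$* is a union of disjoint copies of $K_m$ covering $U$.

Throughout, $T$ is a tree with $m\ge2$ edges, $B$ is a smallest class of its bipartition, and $\beta=|B|$. The *deficiency* of a vertex $x$ of a graph is $m-1-\deg(x)$. In any $k$-coloring of $K_n$ with $n=(m-1)k+1-j$, the deficiencies of a vertex in the $k$ color classes add up to $j$.

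## II. PRESENT STATE OF KNOWLEDGE

*Theorem 2.1 (Erdős and Graham [1]):*

i) $R_k(T)\ge(m-1)k+2$ for all large $k\equiv1\pmod m$.

ii) If $F$ is a forest with $e$ edges and no isolated vertices, then $k(\sqrt e-1)/2<R_k(F)<4ke$.

The Erdős–Sós conjecture asserts that a $T$-free graph has average degree at most $m-1$. In 2026 it was proved for large dense graphs by Reed and Stein [7], and in full by GPT-6 Astra (see Wood [8] and Riordan and Scott [9]). It implies that
$$j_T(k)=(m-1)k+2-R_k(T)$$
is nonnegative. This determines $R_k(T)$ for large $k$ in one residue class modulo $m$. Values in the other classes are known for stars [2] and for the paths with three edges [4], [5] and four edges [6].

For disconnected forests the basic result is the following.

*Theorem 2.2 (Cockayne and Lorimer [3]):* $R_k(tK_2)=(t-1)k+t+1$.

In the extremal coloring, all colors but one consist of edges meeting a set of $t-1$ vertices. Similar colorings appear in the work of Burr, Erdős, and Spencer [10] on multiple copies, where $k=2$ and $t$ grows. For $tT$, the corresponding sets have $t\beta-1$ vertices, which suggests the growth rate $t\beta-1$. We shall see that this is too small whenever $\beta\ge 2$.

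This paper has two aims:

i) to prove that $j_T$ is eventually periodic for every tree $T$;

ii) to determine $\lim R_k(tT)/k$ when $T$ has two leaves at odd distance and $t\ge m^3$.

## III. DESIGNS AND TREE EMBEDDINGS

### A. Designs

A *Steiner system* $S(2,m,r)$ is a decomposition of $K_r$ into copies of $K_m$, called *blocks*. A *transversal design* $\mathrm{TD}(m,p)$ is such a decomposition of the complete $m$-partite graph with parts of size $p$. Either is *resolvable* if its blocks can be partitioned into $K_m$-factors, called *parallel classes*.

*Theorem 3.1 (Ray-Chaudhuri and Wilson [11], Chowla, Erdős, and Straus [12]):* For fixed $m$, a resolvable $S(2,m,r)$ exists for all large $r\equiv m\pmod{m(m-1)}$, and a resolvable $\mathrm{TD}(m,p)$ exists for all large $p$.

The next result is a special case of Keevash's theorem on generalized partite decompositions.

*Theorem 3.2 (Keevash [13, Sec. 3], [14, Th. 7.8]):* Fix $m$ and $C$, and let $n$ be large. Let $V$ and $K$ be disjoint sets with $|V|=n$ and $n/(2m)\le|K|\le2n$. Let $G$ be obtained from the complete graph on $V\cup K$ by deleting the edges inside $K$ and a graph of maximum degree at most $C$. Suppose that $d_V(x)=(m-1)d_K(x)$ for all $x\in V$, and that $m$ divides $d_V(c)$ for all $c\in K$. Then $G$ decomposes into copies of $K_{m+1}$, each having one vertex in $K$.

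*Proposition 3.1 (Completion):* Fix $m$, $j$ and $C$, let $k$ be large, and put $n=(m-1)k+1-j$. Let $G_1,\ldots,G_k$ be edge-disjoint subgraphs of $K_n$ such that

i) each $G_c$ has at most $C$ vertices, and $|V(G_c)|\equiv n\pmod m$;

ii) each vertex lies in at most $C$ of the $G_c$, and its deficiencies in them add up to $j$.

Then the other edges of $K_n$ can be partitioned into $F_1,\ldots,F_k$, where $F_c$ is a $K_m$-factor of the complement of $V(G_c)$.

*Proof:* Put the unused edges on $V=V(K_n)$, let $K=\{1,\ldots,k\}$, and join $c\in K$ to the vertices outside $G_c$. A vertex lying in $r$ of the $G_c$ has $k-r$ neighbors in $K$. Its number of neighbors in $V$ is $n-1-(r(m-1)-j)=(m-1)(k-r)$. Hence Theorem 3.2 applies, and the cliques through $c$ give $F_c$. □

### B. Two Lemmas on Trees

The first lemma is the Erdős–Sós theorem with a boundary term. The counting claim in its proof is the one from GPT-6 Astra's proof of that theorem [8], [9], and is reproduced for completeness.

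*Lemma 3.1:* Let $G$ be $T$-free and let $D\subseteq U\subseteq V(G)$. If every vertex of $D$ has a neighbor outside $U$, then
$$2e(U)+|D|\le(m-1)|U|.$$

*Proof:* Let $n=|U|\ge1$. A *pair* $(\pi,i)$ consists of an ordering $\pi=(v_0,\ldots,v_{n-1})$ of $U$ and an index $i$ such that $v_0v_i$ is an edge. There are $2e(U)(n-1)!$ pairs. A pair is *good* for a rooted tree $R$ if $\{v_0,\ldots,v_i\}$ contains a copy of $R$ rooted at $v_0$, and *bad* otherwise. We claim that if $R$ has $e\ge1$ edges, then at most $(e-1)n!$ pairs are bad. This is clear for $e=1$. Let $e\ge 2$, and let $(\pi,i)$ be bad for $R$.

Suppose that the root is a leaf. Delete it, and root the remaining tree $R'$ at its neighbor. Exchange $v_0$ and $v_i$ to obtain $\pi'$. No pair $(\pi',i')$ with $i'<i$ is good for $R'$, since the edge $v_iv_0$ would then complete a copy of $R$. So $(\pi',i)$ is either bad for $R'$ or the first good pair of $\pi'$. By induction there are at most $(e-2)n!+n!$ possibilities.

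Otherwise, split $R$ at its root into rooted trees $R_1,R_2$ with $e_1,e_2\ge1$ edges. At most $e_1n!$ pairs are bad for $R_1$ or are the first good pair of their ordering. In the remaining case, the first good pair $(\pi,h)$ for $R_1$ has $h<i$. Put
$$\pi'=(v_0,v_{h+1},\ldots,v_i,v_1,\ldots,v_h,v_{i+1},\ldots).$$
Then $(\pi',i-h)$ is bad for $R_2$. It determines $(\pi,i)$, because $v_1,\ldots,v_h$ is the shortest segment starting at position $i-h+1$ that ends in a neighbor of $v_0$ and contains, together with $v_0$, a rooted copy of $R_1$. This case contributes at most $(e_2-1)n!$ pairs, and the claim follows.

Now let $R$ be $T$ minus a leaf, rooted at the neighbor of that leaf. Since $G$ is $T$-free, each ordering has at most one good pair, and it has none if $v_0\in D$. Therefore $2e(U)(n-1)!\le(m-2)n!+(n-|D|)(n-1)!$. □

*Lemma 3.2:* Let $1\le j<\lceil m/2\rceil$ and $\rho=\lceil m/2\rceil-j$. Then $T$ has an independent set $J$ of size at most $j$ such that every component of $T-J$ has at most $\rho$ edges and has exactly one vertex with neighbors in $J$.

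*Proof:* Choose a smallest nonempty subtree $K$ such that every component of $T-E(K)$ has at most $\rho$ edges. Each of these components contains exactly one vertex of $K$. Thus any nonempty class $J$ of the bipartition of $K$ leaves components as required.

If $K$ is a star or a single vertex, let $J$ consist of a center. Otherwise $K$ has two disjoint pendant edges. By minimality, the two components at the ends of a pendant edge have at least $\rho$ edges in total. So $K$ has at most $m+1-2\rho$ vertices, and its smaller class has size at most $j$. □

## IV. DETERMINING THE BEHAVIOR OF $R_k(T)$

Write $n_j(k)=(m-1)k+1-j$. Then $j_T(k)\le j$ exactly when the complete graph of order $n_j(k)$ has a $T$-free $k$-coloring. The first construction uses the standard operations of filling in the groups of a frame and adjoining a point (see [15], [16]).

*Proposition 4.1:* Let $j\in\{0,1\}$, and let $\mathcal K$ be the set of positive $k\equiv u\pmod m$ with $j_T(k)\le j$. If $\mathcal K\ne\emptyset$, then $\mathcal K$ contains every large $k\equiv u\pmod m$ divisible by $\gcd\mathcal K$.

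*Proof:* Fix a finite subset of $\mathcal K$ with the same greatest common divisor, and write $k=k_1+\cdots+k_g$ with each $k_i$ in this subset. Partition $(m-1)k$ points into groups $V_i$ of size $(m-1)k_i$, and give $V_i$ its own $k_i$ colors. If $j=1$, put a $T$-free coloring on each $V_i$. If $j=0$, put one on each $V_i\cup\{\infty\}$, where $\infty$ is a new point.

For a color $c$ of $V_i$, let $G_c$ be its graph on the vertex set $V_i$. As $k_i\equiv k\pmod m$, Proposition 3.1 applies to the $(m-1)k$ points, with deficiency sum $1$. Giving color $c$ to $F_c$ adds only components of order $m$. □

*Proposition 4.2:*

i) $j_T(k)\le m-1$ for all large $k$.

ii) If $2\le j\le m-1$ and $j_T(k_0)\le j$, then $j_T(k)\le j$ for all large $k\equiv k_0\pmod m$.

*Proof:* We begin with ii). Put $n=n_j(k)$ and $n_0=n_j(k_0)$, so that $n\equiv n_0\pmod m$. Let $g\equiv1\pmod m$ be least with $gk_0\ge k$. Then $gk_0=k+me$ with $0\le e<k_0$.

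Take $g$ disjoint groups of $n_0$ points, and put a $T$-free coloring with its own $k_0$ colors on each. For $1\le i\le e$, identify the $i$th colors of the first $m+1$ groups. There are now $k$ colors, each belonging to $1$ or $m+1$ groups. Add a set $X$ of points to bring the total to $n$. Since $n_0<(m-1)k_0$, the size of $X$ has order $k$.

The number $j|X|$ is even. Indeed, $m$ divides $|X|=n-gn_0$, and if $m$ and $j$ are both odd then $n$ and $n_0$ are even. Choose a $j$-regular graph $\Gamma$ on $X$. Extend each edge of $\Gamma$ in turn to an $m$-subset of $X$, and assign a color to this subset, so that

- each subset contains only one edge of $\Gamma$;
- two subsets share at most one point, and none if they have the same color;
- no point is added to more than $jm$ edges, and no color is assigned more than $jm$ times.

This can be done greedily. At each step the last condition excludes at most half of the points of $X$ and half of the colors, and the others exclude a bounded number.

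In each subset, give the assigned color to all pairs except the edge of $\Gamma$. Let $G_c$ be the graph of color $c$ on the union of its groups and subsets. Every point has deficiency sum $j$, and Proposition 3.1 completes the $G_c$ to a $T$-free coloring of $K_n$.

For i), choose $0\le j\le m-1$ such that $m$ divides $n_j(k)$, and use the same construction with no groups. □

*Corollary 4.1:* The function $j_T$ is eventually periodic.

*Proof:* By Lemma 3.1 and Proposition 4.2 i), we have $0\le j_T(k)\le m-1$ for large $k$. For each $j$ in this range, the set $\{k:j_T(k)\le j\}$ is eventually periodic by Propositions 4.1 and 4.2 ii). □

## V. DETERMINING THE GROWTH RATE OF $R_k(tT)$

In this section $\beta\ge2$, and
$$a=t\beta-1,\qquad b=\beta-1,\qquad\gamma=\sqrt{b(m-1)/2}.$$
Since $2\beta\le m+1$, we have $b\le\gamma\le(m-1)/2$.

### A. The Construction

We inflate a resolvable design, as in Wilson's Fundamental Construction [15].

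*Theorem 5.1:* For all $t\ge1$, $\liminf_{k\to\infty}R_k(tT)/k\ge a+\gamma$.

*Proof:* Fix a resolvable $S(2,m,r)$ with $r$ large. Let $I$ be its set of blocks and $L=|I|=r(r-1)/(m(m-1))$. Let $s$ be the largest integer with
$$ms^2\le b(L/2-1).\tag{1}$$
Then $s\le r/m$, and $rs/L\to\gamma$ as $r\to\infty$.

For large $q$, give every point weight $sq$, obtaining a set $N$ of $rsq$ points. Put a resolvable $\mathrm{TD}(m,sq)$ over every block. Order each parallel class of the Steiner system cyclically. For $i\in I$, let $U_i\subseteq N$ consist of the points over $i$ and the next $s-1$ blocks, so that $|U_i|=ms^2q$.

Each block is used in $s$ of these sets. Allot $q$ parallel classes of its transversal design to each of them. This yields $q$ $K_m$-factors of every $U_i$, and together these factors cover all pairs of $N$ not lying over a single point.

The colors are the pairs $(i,z)$ with $i\in I$ and $1\le z\le q$. For each color, add a set $H_{i,z}$ of $a$ new points, and put $W_i=\bigcup_zH_{i,z}$. Fix a tournament on $I$ with all outdegrees at least $L/2-1$. Treat the colors one at a time, giving color $(i,z)$ to the following edges.

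i) For each $i'$ with $i'\to i$, pick $b$ points of $U_{i'}$ that are not yet joined to $W_{i'}$ and not yet picked for this color, if possible. Join them to all of $W_{i'}$. Let $Z$ be the set of points picked for this color.

ii) Take the $z$th factor of $U_i$, with the points of $Z$ deleted.

iii) Join $H_{i,z}$ to $N\setminus(U_i\cup Z)$ and to every $W_{i'}$ with $i\to i'$.

These pieces are vertex-disjoint. Those in i) and ii) are $T$-free. A copy of $T$ in iii) uses at least $\beta$ of the $t\beta-1$ points of $H_{i,z}$. So each color is $tT$-free.

By (1), step i) is attempted often enough to exhaust each $U_{i'}$. It can fail only when fewer than $bL$ points of $U_{i'}$ remain unjoined. Also $|Z|\le bL$. Hence, with $r$ fixed, the uncolored edges consist of disjoint cliques of order $sq$ or $aq$, and $O(q)$ further edges.

The cliques can be covered by $(a+s)q$ matchings. The further edges can be covered by $O(\sqrt q)$ stars and matchings, using one star for each vertex of degree above $\sqrt q$. Stars and matchings are $T$-free. We have thus colored a complete graph of order $(aL+rs)q$ with $(L+a+s)q+O(\sqrt q)$ colors. Let $q\to\infty$ and then $r\to\infty$. □

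### B. Hubs and Kernels

For the upper bound, we assume from now on that $t\ge m^3$ and that $B$ contains a leaf $\ell$. Let $\ell'$ be the neighbor of $\ell$.

Let $H$ be an independent set of a graph $G$, and call its elements *hubs*. A set $K\subseteq H$ is a *kernel* of $(G,H)$ if some homomorphism $\varphi:T\to G$ maps $\varphi^{-1}(H)$ bijectively onto $K$ and is injective on each component of $T-\varphi^{-1}(H)$. The pair $(G,H)$ is *clean* if the empty set is not a kernel and there are no $t$ disjoint kernels. The next lemma is in the spirit of the $\Delta$-system method [17].

*Lemma 5.1:* For every $\varepsilon>0$ there is an $h$ such that the following holds for large $n$. From any $tT$-free graph on $n$ vertices, one can delete at most $\varepsilon n$ edges to obtain a graph $G$ having a clean pair $(G,H)$ with $|H|\le h$.

*Proof:* Put $f=t(m+1)$. The forest $tT$ lies in a tree of order $f$, so the degree sum is at most $fn$ by Lemma 3.1. Take constants $1=\delta_0>\delta_1>\cdots$, each sufficiently small in terms of its predecessor. For some $i\le 3f/\varepsilon$, the vertices with degree in $(\delta_{i+1}n,\delta_in]$ have degree sum at most $\varepsilon n/3$.

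Let $H$ be the set of vertices of degree above $\delta_in$, so that $|H|\le f/\delta_i$. Delete the edges inside $H$ and all edges at vertices with degree in the chosen interval.

Label each vertex outside $H$ by its neighborhood in $H$. A *pattern* is a tree on at most $m+1$ vertices, labeled by subsets of $H$. While some pattern occurs outside $H$ but does not have $f$ disjoint occurrences, remove the vertices of a maximal disjoint family of occurrences. That pattern then no longer occurs. The number of removed vertices is therefore bounded in terms of $f$ and $\delta_i$. Each has degree at most $\delta_{i+1}n$, so at most $\varepsilon n/3$ edges are lost. Restore the removed vertices as isolated vertices to obtain $G$.

Suppose that $t$ homomorphisms give pairwise disjoint, possibly empty, kernels. Move the images of their components outside $H$, one at a time, to occurrences of the same patterns that avoid the vertices already used. This is possible because fewer than $f$ vertices have been used. The result is a copy of $tT$, a contradiction. □

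### C. Weights

Given a partition of the vertices into sets $N$ and $W$, give an edge *weight*
$$\frac{2a}{m-1}\ \text{ inside }N,\qquad 1\ \text{ between }N\text{ and }W,\qquad\frac ba\ \text{ inside }W.$$
Give a vertex $x$ *price* $p(x)=a$ if $x\in N$, and $p(x)=b$ if $x\in W$. Every edge at $x$ has weight at most $p(x)/b$. An edge from $x$ to $W$ has weight exactly $p(x)/a$.

Call a vertex outside $H$ *full* if it has at least $\beta$ neighbors in $H$.

*Lemma 5.2:* Suppose that $(G,H)$ has no kernel of size at most $b$. Let $Q$ be the set of vertices that are neither hubs nor full.

i) All neighbors of a full vertex are hubs.

ii) For every partition into $N$ and $W$, the edges meeting $Q$ have total weight at most $\sum_{x\in Q}p(x)+m^2|H|$.

*Proof:* Suppose that a full vertex $x$ has a neighbor $x'\notin H$. Map $\ell$ to $x'$, the rest of $B$ to distinct hubs adjacent to $x$, and all other vertices to $x$. This gives a kernel of size $b$, which proves i).

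For ii), we may assume $H\subseteq N$, since moving hubs to $N$ only increases weights. Note that $G-H$ is $T$-free. Put $U=Q\cap N$ and $Y=Q\cap W$, and let $D$ be the set of vertices of $U$ with a neighbor in $Y$. We first show that
$$2e(U)+2e(U,H)+|D|\le(m-1)|U|.\tag{2}$$

If not, take a minimal $U'\subseteq U$ with $2e(U')+2e(U',H)+|D\cap U'|>(m-1)|U'|$. By minimality, $2d_{U'}(x)+2d_H(x)$ is at least $m$ for $x\in U'\setminus D$, and at least $m-1$ for $x\in U'\cap D$.

Choose $x_0\in U'$ with $j=d_H(x_0)$ maximum. Then $j\ge1$ by Lemma 3.1, and $j\le b<\lceil m/2\rceil$. Put $\rho=\lceil m/2\rceil-j$. Every vertex of $U'$ has either $\rho$ neighbors in $U'$, or $\rho-1$ neighbors in $U'$ and one in $Y$. So every rooted tree with at most $\rho$ edges embeds greedily in $G-H$ with root $x_0$, using $Y$ only for the last edge.

Map the set $J$ of Lemma 3.2 to distinct hubs adjacent to $x_0$. Embed each component of $T-J$ so that its vertex adjacent to $J$ goes to $x_0$. This gives a kernel of size at most $b$, and the contradiction proves (2).

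Next, let $Y_0$ consist of the vertices of $Y$ with fewer than $b$ neighbors in $D\cup H$. Of the other vertices of $Y$, let $Y_1$ contain those of degree exactly $b$, and $Y_2$ the rest. We show that
$$|Y_2|\le m(|D|+|H|).\tag{3}$$

Repeatedly remove a vertex of $D\cup H$ that has at most $m$ remaining neighbors in $Y_2$, together with those neighbors. If (3) fails, we are left with nonempty sets $Y'\subseteq Y_2$ and $X\subseteq D\cup H$. Each vertex of $X$ has more than $m$ neighbors in $Y'$, and each vertex of $Y'$ has kept all its neighbors in $D\cup H$.

We can now embed $T-\ell$ greedily, starting with $\ell'$ at some $y\in Y'$. The $b$ vertices of $B\setminus\{\ell\}$ go into $X$, and the other vertices go into $Y'$. If $y$ has a neighbor in $Y$, reserve it for $\ell$ beforehand. Otherwise $y$ has at least $\beta$ neighbors in $X$, and one of them is not a hub because $y$ is not full. Use that one first, for a neighbor of $\ell'$ other than $\ell$, and place $\ell$ last. Either way we obtain a copy of $T$ with at most $b$ hubs. This proves (3).

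By (2), the edges inside $U\cup H$ have weight at most $a|U|-a|D|/(m-1)$. The edges meeting $Y$ have weight at most
$$(b-1)|Y_0|+b|Y_1|+b|Y_2|+e(Y_2,D)+\tfrac ba\,e(Y_0\cup Y_2).$$
Apply Lemma 3.1 to the last two terms, and use $b(m-1)\le2a$ and (3). The expression is then at most
$$b|Y|+\tfrac{m+1}2|Y_2|+\tfrac{m-1}2|D|\le b|Y|+m^2(|D|+|H|).$$
Since $a\ge m^2(m-1)$, statement ii) follows. □

### D. Selecting Hubs

A color class may have far more than $a$ hubs. The next lemma selects those to be placed in $W$.

*Lemma 5.3:* Let $\mathcal Z$ be a family of subsets of a finite set $H$, and call a $\beta$-set *covered* if it lies in a member of $\mathcal Z$. Suppose that there are no $t'$ disjoint covered sets, where $1\le t'\le t$, and put $a'=t'\beta-1$. Then there is a random set $S\subseteq H$ with $|S|\le a'$ such that, for every $Z\in\mathcal Z$,
$$\mathbb E\left[\frac{|Z\setminus S|}b+\frac{|Z\cap S|}a\right]\le1+\frac ba\,(a'-\mathbb E|S|).$$

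*Proof:* Assume $\mathcal Z\neq\emptyset$. By the minimax theorem, it suffices to let $Z$ be random, with any distribution on $\mathcal Z$, and to find one set $S$ of size at most $a'$ that satisfies the inequality.

Write $\mu(X)=\mathbb E|Z\cap X|$. List the elements of $H$ in nonincreasing order of $\mu$, followed by dummy elements with $\mu=0$. Dropping the dummies from $S$ at the end only helps. Cut the list into consecutive sets $A_1,A_2,\ldots$ of size $b$.

Let $\nu_i$ be the maximum number of disjoint covered sets avoiding $A_1\cup\cdots\cup A_i$. Take the least $i\ge0$ with $\nu_{i+1}=\nu_i$. Then $\nu_i\le t'-1-i$. Let $M$ be the union of $\nu_i$ disjoint covered sets avoiding $A_1\cup\cdots\cup A_{i+1}$, and put $S=A_1\cup\cdots\cup A_{i+1}\cup M$. We have
$$|S|\le(i+1)b+\beta(t'-1-i)=a'-i.$$

By the definition of $\nu_i$, every $Z$ has at most $b$ elements outside $A_1\cup\cdots\cup A_i\cup M$. With $\theta=\mu(A_{i+1})/b$, this gives $\mu(H\setminus S)/b\le1-\theta$. The ordering gives $\mu(S)\le ib+a\theta$. Hence
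$$\frac{\mu(H\setminus S)}b+\frac{\mu(S)}a\le1+\frac{ib}a\le1+\frac ba(a'-|S|).\qquad\square$$

### E. The Upper Bound

*Theorem 5.2:* If $B$ contains a leaf and $t\ge m^3$, then $\limsup_{k\to\infty}R_k(tT)/k\le a+\gamma$.

*Proof:* Fix $\eta>0$, let $\varepsilon$ be sufficiently small, and let $k$ be large. Suppose that $K_n$ has a $tT$-free $k$-coloring with $n=\lceil(a+\gamma+\eta)k\rceil$. Lemma 5.1 gives a clean pair $(G_c,H_c)$ for each color $c$.

Take a maximal family of disjoint kernels of $(G_c,H_c)$ of size at most $b$. Let it have $i\le t-1$ members and union $S'$, so that $|S'|\le ib$. Then Lemma 5.2 applies to $(G_c-S',H_c\setminus S')$.

Let $\mathcal Z$ be the family of neighborhoods of the full vertices of this last pair. A covered set is a kernel: map $B$ onto it, and all other vertices to a common neighbor. So Lemma 5.3 applies with $t'=t-i$ and $a'=a-i\beta$, and gives a random set $S''$. Put $S_c=S'\cup S''$. Then
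$$\Delta_c:=a-\mathbb E|S_c|\ge i+a'-\mathbb E|S''|\ge0.\tag{4}$$

Choose the sets $S_c$ independently. Let $W=\bigcup_cS_c$, and let $N$ be its complement. Write
$$\mathbb E|W|=wk,\qquad\mathbb E|N|=yk,\qquad\Delta=a-w.$$
Then $0\le\sum_c\Delta_c\le\Delta k$ and $y\ge\gamma+\eta+\Delta$. The expected sum of all prices is $(ay+bw)k$.

The edges of $G_c$ are of three kinds.

i) The edges from a vertex $x\notin H_c$ to $S'$ have weight at most $p(x)\,ib/a$.

ii) The other edges at a full vertex $x$ with neighborhood $Z\in\mathcal Z$ have weight at most $p(x)\bigl(|Z\setminus S''|/b+|Z\cap S''|/a\bigr)$. Since $x\notin H_c$, the price $p(x)$ is independent of $S''$, so Lemma 5.3 bounds the expectation.

iii) The remaining edges are bounded by Lemma 5.2 ii).

Adding these bounds and using (4), we find that $G_c$ has expected weight at most
$$(1+b\Delta_c/a)(ay+bw)k+m^2h.$$

The edges deleted in Lemma 5.1 have total weight $O(\varepsilon k^2)$, where the implied constant does not depend on $\varepsilon$. The total weight of $K_n$ is a convex function of $|W|$, because $2a/(m-1)\ge2$. Summing over the colors and applying Jensen's inequality, we obtain for large $k$
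$$\frac{ay^2}{m-1}+yw+\frac{bw^2}{2a}\le\Bigl(1+\frac{b\Delta}a\Bigr)(ay+bw)+O(\varepsilon).$$

Now $yw-ay=-\Delta y$, and
$$\frac{bw^2}{2a}-bw\ge-\frac{ab}2=-\frac{a\gamma^2}{m-1}.$$
As $w\le a$ and $b\le\gamma$, it follows that
$$\frac a{m-1}(y^2-\gamma^2)\le\Delta(y+by+b^2)+O(\varepsilon)\le\beta\Delta(y+\gamma)+O(\varepsilon).$$
Divide by $y+\gamma\ge1$, and use $a/(m-1)\ge\beta$ and $y-\gamma\ge\eta+\Delta$. This gives $\beta\eta\le O(\varepsilon)$, which is false for small $\varepsilon$. □

## VI. SUMMARY

A tree has two leaves at odd distance exactly when both classes of its bipartition contain a leaf. Proposition 4.2, Corollary 4.1, and Theorems 5.1 and 5.2 therefore give the following.

*Main Theorem:* Let $T$ be a tree with $m\ge2$ edges whose smaller color class has size $\beta$.

i) $R_k(T)=(m-1)k+2-j_T(k)$, where $j_T$ is eventually periodic. For all large $k$, we have $0\le j_T(k)\le m-1$ and
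$$\max\{2,j_T(k)\}=\max\Bigl\{2,\min_{k'\ge1,\ k'\equiv k\ (\mathrm{mod}\ m)}j_T(k')\Bigr\}.$$

ii) If $T$ has two leaves at odd distance and $t\ge m^3$, then
$$\lim_{k\to\infty}\frac{R_k(tT)}k=t\beta-1+\sqrt{\frac{(m-1)(\beta-1)}2}.$$

For example, let $T$ be $K_{1,3}$ with one edge subdivided, and let $t\ge64$. Then $R_k(tT)/k$ tends to the irrational number $2t-1+\sqrt{3/2}$, so $R_k(tT)$ is not eventually quasi-linear.

## VII. CONCLUSION

The Ramsey number of every tree is eventually quasi-linear in the number of colors, whereas that of a forest can have an irrational growth rate. We determined this rate for multiple copies of any tree with leaves in both color classes.

Our argument for trees gives neither a closed form for $j_T$ nor a bound on where periodicity begins. For $tT$, the growth rate remains open in general when $t<m^3$ or when all leaves of $T$ lie in one class.
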